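\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ch}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Can an interacting gas near a black hole horizon reach a genuine Gibbs state?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The near horizon Hamiltonian $\kappa xp$ gives one free particle a Fermi--Dirac spectrum at the Hawking temperature. Majhi asked whether a genuine Gibbs ensemble lies behind this, and whether a many-body system can realize it. We show that it does for $N$ fermions with an inverse-square interaction, at every coupling and every $N$. We find the exact late time form of every state whose flat space momenta are negative. Given the conserved rapidities, the occupation numbers outside the horizon have the Gibbs distribution at $T=\kappa/2\pi$. For wave packets in separate frequency bands, the exterior density matrix converges in trace norm to the Gibbs state. The same counting law holds when the interacting gas is reflected by an inverted oscillator.
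\end{abstract}

\maketitle

\section{Introduction}
A black hole of surface gravity $\kappa$ radiates at the temperature $T=\kappa/2\pi$ (we set $\hbar=1$) \cite{Hawking}. For a free field the emitted wave packets have a Gibbs density matrix \cite{Wald}. One proposal traces this to an instability. Close to the horizon an outgoing massless particle has the Hamiltonian
\begin{equation}
H_1=\kappa xp~,
\label{xp}
\end{equation}
where $x$ is the radial distance from the horizon, and its trajectories separate as $e^{\kappa t}$ \cite{Dalui}. Majhi \cite{Majhi} evolved a plane wave with (\ref{xp}) and found a power spectrum proportional to $1/(e^{E/T}+1)$. This concerns one particle in a pure state, compared with a chosen set of modes, so he called it relative thermalization. He left open whether it is described by a Gibbs ensemble or only by a generalized one, and he pointed to a many-body model as the place to decide.

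The exact results in this approach are for free particles. The Fermi factor goes back to Kemble's formula for a parabolic barrier \cite{Kemble}. It has been obtained for free Fermi gases \cite{Morita}, for hard-core bosons, which map to free fermions \cite{TCP}, and in several treatments of the single inverted oscillator \cite{SHVB,Kane,CIM}. Lattice horizons have been studied with free fermions \cite{Mertens,Maertens} and in mean field theory \cite{Kosior}. Interacting integrable systems are proposed as a next step in \cite{Maertens}. Interactions are allowed in the theorems on relativistic vacua \cite{Sewell} and in a model of Dirac fermions with a localized perturbation \cite{BG}. Those results do not apply to a finite gas with a singular long range force and no Lorentz symmetry.

Here we solve such a gas. We add the Calogero interaction \cite{Calogero} to (\ref{xp}) and determine the late time state (Theorem 1). The exterior occupation numbers then obey an exact Gibbs law (Theorem 2). For wave packets in separate frequency bands, the whole exterior density matrix becomes a Gibbs state (Theorem 3). The counting law carries over to an interacting inverted oscillator (Theorem 4). Majhi's Fermi factor is the case $N=1$ of Theorem 2. To our knowledge these statements are new for the interacting gas.

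Several ingredients are borrowed. The main one is the Laplace transform formula of Brennecken and R\"osler \cite{BR}, which extends a conjecture of Macdonald. The imaginary shift that turns a $1/\sinh^2$ force into a $1/\cosh^2$ force is due to Calogero \cite{Cal75}; see also \cite{SR}. Separating wave packets with a higher conserved charge is a standard argument for factorized scattering \cite{Parke}. At the special couplings that come from symmetric spaces, the weights in our counting formula have an antecedent in the Hardy spaces of \cite{GKO}. Appendix \ref{A} states the facts about special functions that we quote.

\section{An interacting gas near the horizon}
We take $N$ spinless fermions on the line, with the horizon at $x=0$ and the exterior at $x>0$. Norms are computed over one ordering of the particles. Without the black hole, the Hamiltonian is $\sum_jp_j$ plus a multiple of
\begin{equation}
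H_0=\frac12\sum_jp_j^2+\sum_{i<j}\frac{g(g-1)}{(x_i-x_j)^2}~,\qquad g>0~.
\label{H0}
\end{equation}
Wave functions vanish as $|x_i-x_j|^g$ at a collision, and $g=1$ is the free gas.

In (\ref{xp}) the momentum is multiplied by the redshift factor $\kappa x$. We do the same in every term. Thus $p_j$ becomes $\kappa D_j$, with $D_j=\frac12(x_jp_j+p_jx_j)$, and the pair potential gets one factor for each of its two particles. This gives
\begin{align}
H&=\kappa Q_1+\frac{\eta}{2}Q_2~,\qquad Q_1=\sum_jD_j~,\nonumber\\
Q_2&=\sum_jD_j^2+2g(g-1)\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2}~,
\label{H}
\end{align}
with any $\eta>0$. The commuting self-adjoint operators $Q_1$ and $Q_2$ are specified in Appendix \ref{C}. We call $\kappa Q_1$ the Killing energy. It is the sum of the Hamiltonians (\ref{xp}).

Write $x_j=\epsilon_je^{y_j}$ with $\epsilon_j=\pm1$, and put $y_{ij}=y_i-y_j$. The pair function in (\ref{H}) is $1/[4\sinh^2(y_{ij}/2)]$ for particles on the same side and $-1/[4\cosh^2(y_{ij}/2)]$ for particles on opposite sides. For $g\neq1$ the exterior is therefore coupled to the interior. No particle crosses $x=0$, so the number $N_+$ of exterior particles is conserved.

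The Fermi factor of \cite{Majhi} comes from a wave $e^{-ikx}$ with $k>0$, which is a level of the Dirac sea. (The conjugate wave reverses the sign of the energy.) Its interacting analogue is the scattering state $S(x)J(-ix,k)$ of $H_0$ with asymptotic momenta $-k_j$. Here $J$ is the Dunkl--Bessel function and
\begin{equation}
S(x)=\prod_{i<j}{\rm sgn}(x_i-x_j)\,|x_i-x_j|^g~.
\end{equation}
Every state has the form $\Psi=S\,\mathcal F\phi$ with $\phi$ symmetric, where
\begin{equation}
\mathcal F\phi(x)=\frac{1}{(2\pi)^{N/2}d_N}\int_{\R^N}J(-ix,k)\phi(k)w(k)\,dk~,
\label{Dunkl}
\end{equation}
$w=S^2$ and $d_N=\prod_{j=1}^N\Gamma(1+jg)/\Gamma(1+g)$. We call $\Psi$ a {\it sea state} if $\phi$ vanishes unless all $k_j>0$. Such a state may be arbitrarily entangled.

Let $\Ch=\{\nu\in\R^N:\nu_1>\dots>\nu_N\}$, $\Pi(k)=\prod_jk_j$ and $\sigma=[1+g(N-1)]/2$. We label a sea state by the amplitude $a(\nu)$ in
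\begin{equation}
\phi(k)=\frac{\Pi(k)^{-\sigma}}{(2\pi)^{N/2}}\int_\Ch a(\nu)\frac{F(i\nu,-\ln k)}{c(i\nu)}\,d\nu~,
\label{amp}
\end{equation}
where $F$ is the Heckman--Opdam function and $c$ is its $c$-function. This is a many-body Mellin transform. It maps $L^2(\Ch)$ unitarily onto the sea states. We call the $\nu_j$ rapidities. Appendix \ref{C} shows that they are conserved, with $Q_1=\sum_j\nu_j$ and $Q_2=\sum_j\nu_j^2$.

\section{Time evolution of a many-body state}
Let $b_\epsilon^\dagger(\nu)$ create a fermion in the mode $(2\pi)^{-1/2}|x|^{-1/2+i\nu}$ on the side $\epsilon x>0$. This mode has $D=\nu$. Define $\omega(\nu)=\kappa\nu+\eta\nu^2/2$ and
\begin{align}
\tau_\epsilon(\nu)&=\frac{\Gamma(\frac12-i\nu)}{\sqrt{2\pi}}\,e^{-\pi\epsilon\nu/2}~,\\
e^{i\theta_\epsilon}&=\prod_{j=1}^N\epsilon_j^{N-j}\,e^{-\frac{i\pi}{2}\epsilon_j[\frac12+g(N-j)]}~.
\label{theta}
\end{align}
Since $|\Gamma(\frac12-i\nu)|^2=\pi/\cosh\pi\nu$, we have
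\begin{equation}
|\tau_+(\nu)|^2=\bar n(\nu)\equiv\frac1{e^{\kappa\nu/T}+1}~,\quad|\tau_-|^2=1-\bar n~.
\label{Fermi}
\end{equation}

{\bf Theorem 1.} {\it Let $N\ge1$, $g>0$ and $\eta>0$. Let $\Psi$ be a normalized sea state with amplitude $a$, and put
\begin{align}
\Psi_{\rm out}(t)={}&\sum_{\epsilon\in\{\pm\}^N}e^{i\theta_\epsilon}\int_\Ch d\nu\,a(\nu)\prod_j\tau_{\epsilon_j}(\nu_j)e^{-it\omega(\nu_j)}\nonumber\\
&\times b^\dagger_{\epsilon_1}(\nu_1)\cdots b^\dagger_{\epsilon_N}(\nu_N)|0\rangle~.
\label{out}
\end{align}
Then $\|e^{-itH}\Psi-\Psi_{\rm out}(t)\|\to0$ as $t\to\infty$. If $a\in C_c^\infty(\Ch)$, this norm is $O((\eta t)^{-m})$ for every $m$.}

The proof occupies Appendices \ref{B}--\ref{D}, and the idea is as follows. A sea state, divided by $S$, is holomorphic in the lower half planes. Moving one particle from outside to inside is then the shift $y\to y-i\pi$, which multiplies a wave $e^{i\nu y}$ by $e^{\pi\nu}$. The same shift turns the force between particles on one side into the force across the horizon. A single holomorphic function therefore solves the Schr\"odinger equation in all $2^N$ regions. At late times the particles separate, with velocities $\kappa+\eta\nu_j$ in $y$, and the factors $e^{\pi\nu_j}$ can be read off one at a time.

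For a given amplitude $a$, the coupling enters (\ref{out}) only through the phases $\theta_\epsilon$. The rest of the paper follows from this.

\section{Thermalization in the sense of Gibbs}
Suppose that at time $t$ we measure the side ${\rm sgn}\,x$ and the Killing energy $\kappa D$ of every particle. Order the energies as $E_j=\kappa\nu_j$ with $\nu\in\Ch$. Let $n_j=1$ if the $j$th particle is outside and $n_j=0$ if it is inside.

{\bf Theorem 2.} {\it For every sea state the distribution of the outcome converges in total variation as $t\to\infty$. In the limit $\nu$ has density $|a(\nu)|^2$, and given $\nu$,
\begin{equation}
P(n_1,\dots,n_N|\nu)=\frac{e^{-\sum_jE_jn_j/T}}{\prod_j(1+e^{-E_j/T})}~.
\label{Gibbs}
\end{equation}
Moreover, at every time,
\begin{equation}
\langle\xi^{N_+}\rangle=\int_\Ch d\nu\,|a(\nu)|^2\prod_{j=1}^N\frac{1+\xi e^{-\kappa\nu_j/T}}{1+e^{-\kappa\nu_j/T}}~.
\label{count}
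\end{equation}}

{\it Proof.} Distinct pairs $(\nu,\epsilon)$ with $\nu\in\Ch$ are distinct outcomes. In the state (\ref{out}) the outcome therefore has density $|a(\nu)|^2\prod_j|\tau_{\epsilon_j}(\nu_j)|^2$. By (\ref{Fermi}) this is (\ref{Gibbs}). Closeness of states in norm implies closeness of outcomes in total variation, so Theorem 1 gives the first claim. The distribution of $N_+$ does not depend on time. It thus equals its limit, which is (\ref{count}). $\square$

Mixtures of sea states obey the same law by linearity. Equation (\ref{Gibbs}) is normalized and contains one multiplier, $1/T$, although $N$ rapidities are conserved. In particular, the probabilities of finding all particles outside and all particles inside have the ratio $e^{-\sum_jE_j/T}$. This is the many-body form of the Boltzmann ratio in \cite{Majhi}.

We next show that the exterior density matrix $\varrho_+(t)$, obtained by tracing out $x<0$, is itself thermal. As in \cite{Hawking,Wald} we use wave packets in frequency bands. Let $I_1,\dots,I_N$ be disjoint bounded intervals, numbered from right to left. Take $a=\prod_ja_j(\nu_j)$, where $a_j$ is normalized and supported in $I_j$. Define $E_j$ by
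\begin{equation}
\bar n_j\equiv\int|a_j(\nu)|^2\,\bar n(\nu)\,d\nu=\frac1{e^{E_j/T}+1}~.
\end{equation}
Since $\bar n$ is monotone, $E_j$ lies in the band $\kappa I_j$. The outgoing packets are created by
\begin{equation}
B_j^\dagger(t)=\bar n_j^{-1/2}\int d\nu\,a_j(\nu)\tau_+(\nu)e^{-it\omega(\nu)}b_+^\dagger(\nu)~.
\label{Bj}
\end{equation}

{\bf Theorem 3.} {\it For these states
\begin{equation}
\Big\|\varrho_+(t)-\frac1Z\,e^{-\sum_jE_jB_j^\dagger(t)B_j(t)/T}\Big\|_1\to0~,
\label{trace}
\end{equation}
where the Gibbs operator is taken on the $2^N$-dimensional Fock space of the packets, and $Z=\prod_j(1+e^{-E_j/T})$. For smooth $a_j$ the convergence is faster than any power of $\eta t$.

For any normalized amplitude supported in $I_1\times\dots\times I_N$, $\varrho_+(t)$ approaches a matrix that is block diagonal in the occupation numbers of the bands. The weight of each block agrees with (\ref{Gibbs}) within a factor $\exp(2\pi\sum_j|I_j|)$, for any choice of $E_j\in\kappa I_j$.}

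{\it Proof.} Define interior packets $\tilde B_j^\dagger$ as in (\ref{Bj}), using $\tau_-$, $b_-^\dagger$ and $1-\bar n_j$. The $2N$ packets are orthonormal. For $A\subset\{1,\dots,N\}$, let $|A\rangle_+$ have the packets $B_j$ with $j\in A$ filled. Let $|A^c\rangle_-$ have the packets $\tilde B_j$ with $j\notin A$ filled. Then (\ref{out}) reads
\begin{equation}
\Psi_{\rm out}=\sum_Ae^{i\alpha_A}\sqrt{p_A}\;|A\rangle_+\otimes|A^c\rangle_-~,
\end{equation}
with real $\alpha_A$ and $p_A=\prod_{j\in A}\bar n_j\prod_{j\notin A}(1-\bar n_j)$. This is a Schmidt decomposition. Its exterior part $\sum_Ap_A|A\rangle\langle A|$ is the Gibbs operator in (\ref{trace}). The trace norm in (\ref{trace}) is at most twice the norm in Theorem 1.

For a general amplitude in the box, different sets $A$ still leave different bands occupied inside. The partial trace therefore removes all terms between them. The weight of the block $A$ is the average of (\ref{Gibbs}) over $|a|^2$. Both $\ln\bar n$ and $\ln(1-\bar n)$ have slopes of modulus at most $2\pi$, which gives the stated factor. $\square$

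So a pure state, evolving unitarily with interactions, leaves the exterior in a mixed Gibbs state. The energies in that state are Killing energies. The parameter $\eta$ sets the time needed to reach it, and may be arbitrarily small. Two examples follow.

(a) \underline{A Jastrow state:} Take $\phi\propto e^{-\sum_jk_j}$ for positive $k_j$. By (\ref{Riesz}),
\begin{equation}
|\Psi|^2\propto\prod_{i<j}|x_i-x_j|^{2g}\prod_j(1+x_j^2)^{-2\sigma}~.
\end{equation}
With $x=\tan(\vartheta/2)$ this is Sutherland's ground state distribution on a circle, and the exterior is half of the circle. Its counting statistics has been studied at large $N$, for instance in \cite{Smith}. Inverting (\ref{amp}) and using (\ref{Lap2}) at $z_j=1$, $s=0$ gives
\begin{equation}
|a(\nu)|^2\propto\prod_j\frac1{\cosh\pi\nu_j}\prod_{i<j}\left|\frac{\Gamma(g+i\nu_i-i\nu_j)}{\Gamma(i\nu_i-i\nu_j)}\right|^2 .
\label{MP}
\end{equation}
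Equation (\ref{count}) then gives the statistics for every $N$ and $g$.

This allows an independent check at an interacting point, $N=2$ and $g=2$. From the positions, both particles are outside with probability
\begin{equation}
\frac{\int_0^\pi(\pi-\vartheta)\sin^4(\vartheta/2)\,d\vartheta}{2\pi\int_0^\pi\sin^4(\vartheta/2)\,d\vartheta}=\frac14-\frac4{3\pi^2}~.
\label{check}
\end{equation}
From (\ref{count}), the same probability is $\frac14+\frac14\langle\tanh\pi\nu_1\tanh\pi\nu_2\rangle$. The pair factor in (\ref{MP}) is now $(\nu_1-\nu_2)^2+(\nu_1-\nu_2)^4$. The moments of ${\rm sech}\,\pi\nu$ of orders $0,2,4$ are $1,\frac14,\frac5{16}$. Those of $\tanh\pi\nu\;{\rm sech}\,\pi\nu$ of orders $1,3$ are $1/\pi$ and $3/(4\pi)$. Hence the average is $(-8/\pi^2)/(3/2)$, in agreement with (\ref{check}).

(b) \underline{A Gaussian wave packet:} Suppose a state has weight $q<1$ outside the sea. Its trace distance from its normalized projection onto the sea is $\sqrt q$ at all times. Every probability above therefore holds for it up to an error $\sqrt q$. For $N=1$ and $\Psi\propto e^{-ik_0x-x^2/2d^2}$ one has $q=\frac12{\rm erfc}(k_0d)$. This gives an error bound for the Gaussian, which was examined only graphically in \cite{Majhi}.

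\section{Thermalization from ``horizon as a barrier''}
The Hamiltonian (\ref{xp}) is an inverted oscillator in rotated variables. Its interacting version is
\begin{equation}
H_b=\kappa(H_0-K)~,\qquad K=\frac12\sum_jx_j^2~,
\end{equation}
whose relation to a dilation is known \cite{Gonera}. Here particles do cross $x=0$, and no parameter $\eta$ is needed. Let $\mathcal F$ act on wave functions as $S\mathcal FS^{-1}$, and put $U=\mathcal Fe^{iK/2}e^{iH_0}$.

{\bf Theorem 4.} {\it Suppose that in the state $e^{-itH_b}\chi$ the probability that all particles are at $x>0$ tends to one as $t\to-\infty$. Then $U\chi$ is a sea state, and $H_b$ acts on its amplitude as $\kappa\sum_j\nu_j$. The number of particles at $x>0$ as $t\to+\infty$ has the distribution (\ref{count}).}

{\it Proof.} The operators $H_0$, $K$ and $Q_1$ generate a unitary representation of the covering group of $SL(2,\R)$. In it $\mathcal F$ equals $e^{-i\pi(H_0+K)/2}$ up to a phase, and $e^{-2\pi i(H_0+K)}$ is a phase \cite{BKO}. Identities between products of these unitaries thus hold, up to a phase, whenever they hold for the linear maps of $(x,p)$.

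The maps for $e^{-isH_0}$, $e^{isK}$, $e^{-isQ_1}$ and $\mathcal F$ send $(x,p)$ to $(x+sp,p)$, $(x,p+sx)$, $(e^sx,e^{-s}p)$ and $(p,-x)$. Composing them gives $UH_bU^{-1}=\kappa Q_1$ and, up to phases,
\begin{align}
e^{-itH_b}&=e^{iK\tanh\kappa t}\,e^{-iQ_1\ln\cosh\kappa t}\,e^{-iH_0\tanh\kappa t}~,\nonumber\\
e^{-iH_0}&=e^{iK/2}\,e^{-iQ_1\ln2}\,U~.
\end{align}
The exponentials of $K$ and $Q_1$ commute with $N_+$. By the first line, the limiting distributions of $N_+$ as $t\to\mp\infty$ are those of $e^{\pm iH_0}\chi$. So $e^{iK/2}e^{iH_0}\chi$ is supported where all coordinates are positive, and $U\chi$ is a sea state. By the second line, $N_+$ has the same distribution in $e^{-iH_0}\chi$ as in $U\chi$. Theorem 2 now applies. $\square$

The reflected number is therefore distributed as if each rapidity were reflected independently, with Kemble's probability at the energy $\kappa\nu_j$. These energies add up to the full interacting Hamiltonian.

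\section{Conclusions}
For the gas (\ref{H}), the relative thermalization of \cite{Majhi} is part of an exact Gibbs law that holds at every coupling and particle number. The question of Gibbs versus generalized Gibbs ensembles has a two-part answer. The whole system remembers its rapidity distribution, as an integrable system must. Given the rapidities, the exterior occupation numbers follow an ordinary Gibbs ensemble. Its temperature is the rate of the instability divided by $2\pi$.

The Hamiltonian (\ref{H}) is a model and has not been derived from gravity. The proof uses the inverse-square form of the force, with the same coupling in flat space and near the horizon. The constants in the convergence estimates depend on $N$, $g$ and the state. We have not treated non-integrable forces, nor shown that instability is necessary for thermality in general.

\appendix
\begin{widetext}
\section{Results taken from the literature}\label{A}
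Put $\one=(1,\dots,1)$ and $\rho_j=\frac g2(N+1-2j)$. For a sign vector $\epsilon$ define
\begin{equation}
W_\epsilon(y)=\prod_{i<j}\big|e^{y_{ij}/2}-\epsilon_i\epsilon_je^{-y_{ij}/2}\big|^{2g}~,\qquad L_\epsilon=W_\epsilon^{-1}\nabla\cdot W_\epsilon\nabla~,
\end{equation}
and write $W$, $L$ when $\epsilon=\one$. Then $w(x)\,dx=|\Pi(x)|^{2\sigma}W_\epsilon(y)\,dy$. We use the following facts for the root system $A_{N-1}$ with multiplicity $g$.

(i) The transform (\ref{Dunkl}) is unitary on symmetric functions in $L^2(w\,dx)$ \cite{deJeu}. Its kernel obeys $J(0,k)=1$ and $J(z+s\one,k)=e^{s\sum_jk_j}J(z,k)$. For positive $k_j$ it obeys $|J(-z,k)|\le\exp(-\mu\sum_jk_j)$, where $\mu=\min_j{\rm Re}\,z_j$ \cite{BR}.

(ii) The function $F(\lambda,Y)$ is symmetric in $Y$ and holomorphic for all $\lambda$ and $|{\rm Im}\,Y_{ij}|<\pi$ \cite{HS,Opdam,OS}. It satisfies $F(\lambda,0)=1$, $LF=(\lambda\cdot\lambda-\rho\cdot\rho)F$ and
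\begin{equation}
F(-\lambda,-Y)=F(\lambda,Y)~,\quad F(\lambda+s\one,Y)=e^{s\sum_jY_j}F(\lambda,Y)~,\quad F(\lambda,Y+s\one)=e^{s\sum_j\lambda_j}F(\lambda,Y)~.
\label{sym}
\end{equation}
It solves a linear system of rank $N!$, polynomial in $\lambda$, whose only singularities are at $Y_{ij}\in2\pi i\mathbb Z$. For $\nu,Y\in\Ch$ it has the expansion over permutations
\begin{equation}
F(i\nu,Y)=\sum_Pc(iP\nu)\,e^{(iP\nu-\rho)\cdot Y}\,[1+R(P\nu,\zeta)]~,\qquad c(\lambda)=c_0\prod_{i<j}\frac{\Gamma(\lambda_i-\lambda_j)}{\Gamma(\lambda_i-\lambda_j+g)}~,
\label{HC}
\end{equation}
where $c(\rho)=1$ and $\zeta_j=e^{-(Y_j-Y_{j+1})}$. The remainder $R$ is a power series in $\zeta$ with no constant term. It converges for $|\zeta_j|<1$, locally uniformly in $\nu$.

(iii) The map $a\mapsto(2\pi)^{-N/2}\int_\Ch a(\nu)F(i\nu,\cdot)\,c(i\nu)^{-1}d\nu$ extends to a unitary map from $L^2(\Ch,d\nu)$ onto $L^2(\Ch,W\,dy)$ \cite{Opdam}; see also Sec.~1 of \cite{OS}. With (i), this shows that (\ref{amp}) is unitary onto the sea states.

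(iv) For real $\nu$ and $v\in\Ch$ one has $|F(i\nu,v)|\le F(0,v)\le C(1+|v|)^{N(N-1)/2}e^{-\rho\cdot v}$ (Sec.~3 of \cite{Schapira}).

(v) If all ${\rm Re}\,z_j>0$ and all ${\rm Re}\,\lambda_j\ge g(N-1)$, then \cite{BR}
\begin{equation}
\int_{\R_+^N}J(-z,k)F(\lambda,\ln k)\,\Pi(k)^{-2\sigma}w(k)\,dk=d_N\prod_j\Gamma\big(\lambda_j-\sigma+\tfrac12\big)\,F(\lambda,-\ln z)~.
\label{Lap}
\end{equation}
For the same $z$, one also has \cite{BR}
\begin{equation}
\int_{\R_+^N}J(-z,k)\,w(k)\,dk={\rm const}\times\Pi(z)^{-2\sigma}~.
\label{Riesz}
\end{equation}
Logarithms and powers are principal values in each variable.

\section{A sea state on both sides of the horizon}\label{B}
We first need $F$ on the larger tube $\mathcal T=\{|{\rm Im}\,Y_{ij}|<2\pi\}$. The extension is known, and we recall Faraut's argument (see \cite{BOP}). Let $\mathcal T'$ be $\mathcal T$ without the hyperplanes $Y_{ij}=0$. By (ii), $F$ continues along every path in $\mathcal T'$, holomorphically in $\lambda$. Scaling $Y$ deforms any loop of $\mathcal T'$ into $\frac12\mathcal T'$, where $F$ is single valued. So the continuation is single valued.

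Now consider the connected set of points of $\mathcal T$ that lie on $Y_{ij}=0$ and on no other such hyperplane. The negative Laurent coefficients of $F$ in $Y_{ij}$ are holomorphic on this set and vanish in $\frac12\mathcal T$. They therefore vanish identically. The remaining points have codimension two and are removable. Thus $F$ is holomorphic on $\mathcal T$, and (\ref{HC}) holds there whenever ${\rm Re}\,Y\in\Ch$.

Next put $\lambda=-i\nu+(\sigma+s)\one$ in (\ref{Lap}). Using (\ref{sym}), we get for ${\rm Re}\,s\ge\sigma$
\begin{equation}
\int_{\R_+^N}J(-z,k)\,\Pi(k)^{s-\sigma}F(i\nu,-\ln k)\,w(k)\,dk=d_N\prod_j\Gamma\big(\tfrac12+s-i\nu_j\big)\,\Pi(z)^{-\sigma-s}F(i\nu,\ln z)~.
\label{Lap2}
\end{equation}
To reach $s=0$, set $v=\ln k$ and use symmetry to take $v\in\Ch$. There $W(v)\le e^{2\rho\cdot v}$. By (i) and (iv), the integrand in the variables $v$ is at most
\begin{equation}
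C(1+|v|)^{N(N-1)/2}\prod_j\exp\big[({\rm Re}\,s+\sigma+\rho_j)v_j-\mu e^{v_j}\big]~,\qquad\sigma+\rho_j=\tfrac12+g(N-j)\ge\tfrac12~.
\label{dom}
\end{equation}
This bound is independent of $\nu$ and is integrable for ${\rm Re}\,s>-\frac12$. Both sides of (\ref{Lap2}) are holomorphic in that half plane, so (\ref{Lap2}) holds at $s=0$.

Let $a\in C_c^\infty(\Ch)$. Take $z=ix+\delta\one$ with $\delta>0$, multiply (\ref{Lap2}) at $s=0$ by $a(\nu)/c(i\nu)$, and integrate over $\nu$. The bound (\ref{dom}) justifies exchanging the integrals. The left side becomes $(2\pi)^Nd_N\,\mathcal F(e^{-\delta\sum_jk_j}\phi)(x)$, which converges in $L^2(w\,dx)$ as $\delta\to0$. The right side converges wherever all $x_j\neq0$, because $\ln z\to y+i\pi\epsilon/2\in\mathcal T$. We obtain
\begin{equation}
\Psi(x)=S(x)\,|\Pi(x)|^{-\sigma}f_a(y,\epsilon)~,\qquad
f_a(y,\epsilon)=\frac{e^{-\frac{i\pi}2\sigma\sum_j\epsilon_j}}{(2\pi)^{N/2}}\int_\Ch a(\nu)\prod_j\frac{\Gamma(\frac12-i\nu_j)}{\sqrt{2\pi}}\;\frac{F(i\nu,y+\frac{i\pi}2\epsilon)}{c(i\nu)}\,d\nu~.
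\label{exact}
\end{equation}
The function $f_a$ is smooth for all real $y$. It lies in $L^2(W_\epsilon dy)$, because $\|\Psi\|=\|a\|$.

\section{The rapidities are conserved}\label{C}
In the region with signs $\epsilon$, write any wave function as $S|\Pi|^{-\sigma}f(y)$. Then $f\in L^2(W_\epsilon dy)$ is symmetric under the permutations that fix $\epsilon$, and
\begin{equation}
Q_1f=-i\sum_j\partial_{y_j}f~,\qquad Q_2f=-(L_\epsilon+\rho\cdot\rho)f~.
\end{equation}
For $\epsilon=\one$ the second formula is the usual similarity transformation of the Sutherland Hamiltonian. The shift $y\to y+i\pi\epsilon/2$ turns $L$ into $L_\epsilon$, and gives the formula for the other signs.

We take $Q_1$ to be the generator of common translations of $y$. We take $Q_2$ to be the Friedrichs extension from symmetric $f\in C_c^\infty(\R^N)$, which imposes the behaviour $|x_i-x_j|^g$ at collisions. This domain and this operator are invariant under common translations. Hence $Q_1$ and $Q_2$ commute, and $e^{-itH}=e^{-it\kappa Q_1}e^{-it\eta Q_2/2}$.

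Let $a\in C_c^\infty(\Ch)$ and $f=f_a$. By (ii) and (\ref{exact}), $-(L_\epsilon+\rho\cdot\rho)f_a=f_{|\nu|^2a}$ pointwise. So both $f$ and $L_\epsilon f$ are square integrable. For a real symmetric cutoff $\psi\in C_c^\infty$, integration by parts gives
\begin{equation}
\int|\nabla(\psi f)|^2W_\epsilon\,dy=-{\rm Re}\int\psi^2\bar f\,(L_\epsilon f)\,W_\epsilon\,dy+\int|\nabla\psi|^2|f|^2W_\epsilon\,dy~.
\end{equation}
Let $\psi_R(y)=\psi_1(y/R)$, where $\psi_1$ is a radial cutoff equal to one near the origin. Applying the identity to $\psi_R-\psi_{R'}$ shows that $\psi_Rf$ is Cauchy in the form norm. Thus $f$ lies in the form domain. It also lies in the domain of the adjoint, so it lies in the Friedrichs domain, and $Q_2f_a=f_{|\nu|^2a}$.

The action of $Q_1$ follows from the last identity in (\ref{sym}). By uniqueness for the Schr\"odinger equation, $e^{-itH}\Psi$ is the sea state with amplitude
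\begin{equation}
a(\nu)\,e^{-it\sum_j\omega(\nu_j)}~.
\label{at}
\end{equation}
By density this holds for every $a\in L^2(\Ch)$.

\section{The late time limit}\label{D}
The maps $a\mapsto e^{-itH}\Psi$ and $a\mapsto\Psi_{\rm out}(t)$ are isometries. It is therefore enough to prove the estimate of Theorem 1 for normalized $a\in C_c^\infty(\Ch)$. The term $\kappa Q_1$ translates both states in the same way, so we drop it. Put $r=\eta t$.

We describe an antisymmetric state by the values of $|\Pi(x)|^{1/2}\Psi(x)$ for $y\in\Ch$ and all $\epsilon$. Its squared norm is then computed with $\sum_\epsilon\int_\Ch dy$. For $y\in\R^N$ define
\begin{equation}
M_r(y,\epsilon)=\frac{e^{i\theta_\epsilon}}{(2\pi)^{N/2}}\int_\Ch a(\nu)\prod_j\tau_{\epsilon_j}(\nu_j)\;e^{i\nu\cdot y-ir|\nu|^2/2}\,d\nu~.
\end{equation}
By Plancherel's theorem and (\ref{Fermi}), $\sum_\epsilon\int_{\R^N}|M_r|^2dy=1$.

Choose a compact set $\Lambda\subset\Ch$ whose interior contains the support of $a$. For $y\notin r\Lambda$ and $\nu$ in that support, the gradient of the phase obeys $|y-r\nu|\ge c_1(r+|y|)$ with $c_1>0$. Repeated integration by parts then gives, for any smooth $h$ supported in ${\rm supp}\,a$ and any $m$,
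\begin{equation}
\Big|\int h(\nu)\,e^{i\nu\cdot y-ir|\nu|^2/2}\,d\nu\Big|\le C_m(r+|y|)^{-m}~,\qquad y\notin r\Lambda~.
\label{nsp}
\end{equation}
Below, ``negligible'' means $O(r^{-m})$ for every $m$. By (\ref{nsp}), the squared norm of $M_r$ on $r\Lambda$ is one up to a negligible term.

Now let $y\in r\Lambda$. Since $|x_i|>|x_j|$ for $i<j$, we have ${\rm sgn}(x_i-x_j)=\epsilon_i$. Also $y_j-y_{j+1}\ge c_2r$ with $c_2>0$. Hence
\begin{equation}
S(x)\,|\Pi(x)|^{\frac12-\sigma}=W_\epsilon^{1/2}(y)\prod_j\epsilon_j^{N-j}=e^{\rho\cdot y}\big[1+O(e^{-c_2r})\big]\prod_j\epsilon_j^{N-j}~.
\label{pref}
\end{equation}
Insert (\ref{at}), (\ref{pref}) and the expansion (\ref{HC}) at $Y=y+i\pi\epsilon/2$ into (\ref{exact}). The factor $e^{\rho\cdot y}$ cancels $e^{-\rho\cdot y}$, and the remainders contribute $O(e^{-c_2r})$ uniformly.

For $P=1$ the $c$-functions cancel. The shift supplies the factor $e^{-\pi\nu\cdot\epsilon/2}e^{-i\pi\rho\cdot\epsilon/2}$. As $\sigma+\rho_j=\frac12+g(N-j)$, the phases combine into (\ref{theta}), and this term is exactly $M_r(y,\epsilon)$. Each term with $P\neq1$ is an integral of the form (\ref{nsp}) at the point $P^{-1}y$. That point is outside $\Ch$, so the term is negligible.

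The set $r\Lambda$ has volume $O(r^N)$. Thus $e^{-itH}\Psi-M_r$ has negligible norm on $r\Lambda$. The wave function of $\Psi_{\rm out}$ is $\sum_P{\rm sgn}(P)\,M_r(Py,P\epsilon)$, so by (\ref{nsp}) the same is true of $\Psi_{\rm out}-M_r$.

Both $e^{-itH}\Psi$ and $\Psi_{\rm out}$ have norm one, and we have just found all but a negligible part of that norm on $r\Lambda$. Both are therefore negligible on the rest of $\Ch$. Their difference is negligible in norm, which proves Theorem 1. $\square$
\end{widetext}

\end{document}
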